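# Slice discs of smoothly slice knots that are arbitrarily far from smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Powell constructed smoothly slice knots with a topological slice disc that cannot be approximated by smooth slice discs. For every $n$, we construct smoothly slice knots with infinitely many inequivalent topological slice discs, none of which can be approximated by smooth surfaces of genus at most $n$, orientable or not, or smoothed after $n$ stabilisations with $S^2\times S^2$. The knots can be chosen hyperbolic and S-equivalent to any given smoothly slice knot. We also show that Freedman's disc for a ribbon knot with Alexander polynomial one can be non-approximable.

## 1. Introduction

Knots in $S^3$ are smooth. Slice discs and other surfaces are locally flat and properly embedded unless stated otherwise, and isotopies are ambient. Every slice disc $D\subset D^4$ has a tubular neighbourhood $D\times\mathbb R^2$ [FQ, §9.3].

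A slice disc $D$ for $K$ is *smoothly non-approximable* if every disc isotopic to $D$ rel. boundary has a neighbourhood containing no smooth slice disc for $K$. In [KP] the size $\varepsilon$ of the neighbourhood is quantified before the isotopy. It must be chosen afterwards, as it is in the proof there, because any disc can be isotoped to be $\varepsilon$-dense.

### Previous results

Answering a question of Winter, Kim and Powell [KP] proved that infinitely many smoothly slice knots have a smoothly non-approximable slice disc. To my knowledge this is the best previous result on the problem. They find one such disc for each knot in a family of genus one satellite knots, which are not smoothly doubly slice. Their proof needs a nontrivial Alexander module. It uses $d$-invariants to obstruct smooth rational homology balls, so it does not exclude approximation by surfaces of positive genus.

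Cha and Kim [CK, Theorem D] proved that every surface in a smooth 4-manifold is isotopic to a smooth one after enough stabilisations with $S^2\times S^2$. Zhang [Zh] showed that the number needed is unbounded for closed surfaces in $\mathbb{CP}^2$. Conway and Galvin [CG] constructed non-smoothable non-orientable surfaces in $S^4$.

### New results

A pair $(W,F)$, consisting of a topological 4-manifold and a surface, is *smoothable* if $F$ is a smooth submanifold for some smooth structure on $W$.

**Definition.** The *smoothing defect* $s(D)$ of a slice disc $D$ is the least value of $j+b_1(S;\mathbb F_2)$ for which
$$\big(D^4\# j(S^2\times S^2),\ D\# S\big)$$
is smoothable. Here $j\ge0$, and $S\subset S^4$ is any closed connected locally flat surface, possibly knotted or non-orientable.

By [CK], $s(D)$ is finite. If $\partial D=K$ and $s(D)>n$, then the following hold (Lemma 2.1).

1. No tubular neighbourhood of any disc isotopic to $D$ contains a smooth connected surface $F$, orientable or not, with $\partial F=K$ and $b_1(F)\le n$.
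2. The same is true for smooth generic immersions of $F$ with $\delta$ double points, if $b_1(F)+2\delta\le n$.
3. The disc $D$ is not isotopic to a smooth disc in $D^4\# n(S^2\times S^2)$, for any smooth structure.

In particular, $s(D)>0$ already implies that $D$ is smoothly non-approximable.

Call slice discs $D,D'$ for $K$ *equivalent* if there are locally flat 2-knots $P,P'$ and a homeomorphism $(D^4,D\#P)\to(D^4,D'\#P')$. They are *equivalent rel. boundary* if the homeomorphism can be chosen to be the identity on $S^3$. Thus neither local knotting nor symmetries of $K$ produce inequivalent discs.

**Theorem A.** *Let $K_0$ be a smoothly slice knot and let $n\ge0$. There are infinitely many hyperbolic knots $K$ with the following properties.*

- *$K$ is smoothly slice and S-equivalent to $K_0$. If $K_0$ is smoothly doubly slice, so is $K$.*
- *$K$ bounds infinitely many pairwise inequivalent slice discs $D$ with $s(D)>n$.*

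Taking $K_0$ to be the unknot gives examples that are hyperbolic, are smoothly doubly slice, and have Alexander polynomial one. The defect is also unbounded for knots of genus one.

**Theorem B.** *There are genus one ribbon knots $K_k$ with slice discs $D_k$ such that $s(D_k)\to\infty$.*

These knots are obtained from the first example of [KP] by changing the companion knot.

Both theorems use non-abelian finite covers of the disc complement. Our last result concerns discs with no such covers, namely Freedman's discs, whose complements have infinite cyclic fundamental group. Write $-Q$ for the reversed mirror image of $Q$.

**Theorem C.** *Let $Q$ be a quasipositive knot with Alexander polynomial one that is not smoothly slice. Let $D$ be a slice disc for the ribbon knot $K=Q\#-Q$ with $\pi_1(D^4\smallsetminus D)\cong\mathbb Z$. Then every smooth generically immersed disc bounded by $K$ in a tubular neighbourhood of $D$ has double points of both signs. In particular, $D$ is smoothly non-approximable.*

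For example, $Q$ can be the positive untwisted Whitehead double of the right-handed trefoil [Ru2].

### Method

The main step is Theorem 4.1. Suppose that a satellite disc with companion $J$ has small defect. We construct a finite cover of a smooth surface exterior whose boundary contains copies of the triple cyclic cover of the exterior of $J$. Along these copies we attach spin manifolds whose signature is large compared with $b_2$. The remaining boundary belongs to a finite list that is independent of $J$. We can therefore close up the manifold at bounded cost and contradict Furuta's 10/8 theorem.

The companion comes from Rudolph's idea [Ru1] of finding knots with Alexander polynomial one on Seifert surfaces of torus knots. Inequalities of 10/8 type on branched covers were used in [KMT] to bound stabilising numbers of knots. Those numbers vanish for our knots, which are smoothly slice. To obtain infinitely many discs we use deform-spinning, as in [JZ]; see [MM] for smooth discs modulo local knotting. The use of invertible concordances to hyperbolic knots to remove the condition "rel. boundary" follows the strategy of [AR]. Theorem C is an application of Daemi's work [Da].

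## 2. The smoothing defect

Write $\pi(K)$ and $\pi(D)$ for the fundamental groups of the complements of a knot and a disc. Write $\Sigma_q(\cdot)$ for a $q$-fold cyclic branched cover.

Connected sums of pairs are formed using unit balls in charts $(\mathbb R^4,\mathbb R^2)$, and all choices are allowed. Such balls can be shrunk and slid along the surface. So if $P$ is a 2-knot, any sum $(D\#P)\#S$ has the form $D\#(P\#S)$. Hence
$$s(D\#P)\ge s(D).\tag{2.1}$$
Clearly $s(D)$ depends only on the homeomorphism type of $(D^4,D)$.

Smooth structures on pairs consisting of a 3-manifold and a knot are unique up to isotopy. Using a collar, we may therefore assume that any smoothing of a pair with boundary $(S^3,K)$ is standard on the boundary.

**Lemma 2.1.** *If $s(D)>n$, then statements 1–3 of the introduction hold.*

*Proof.* Statement 3 follows from the definition. Statement 2 reduces to statement 1: resolving a double point with an annulus is a local operation that raises $b_1$ by two.

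For statement 1, it suffices to consider a smooth surface $F$ in a tubular neighbourhood of $D$ itself. By compactness, $F$ lies in a closed tubular neighbourhood $B\cong D\times D^2$ with $F\cap\partial B=K$. The pair $(B,D)$ is a standard ball pair. Define
$$(S^4,S)=(B,F)\cup-(B,D).$$
Then $(B,D)\#(S^4,S)$ is $(B,F)$ with an external collar, so it is homeomorphic to $(B,F)$ rel. boundary. Hence $(D^4,D\#S)\cong(D^4,F)$ is smoothable, and $s(D)\le b_1(S;\mathbb F_2)=b_1(F)$. ∎

Call a smooth concordance $C$ from $L$ to $K$ *reversible* if there is a smooth concordance $C'$ from $K$ to $L$ such that $(S^3\times I,C\cup C')$ is homeomorphic rel. boundary to $(S^3\times I,(L\times I)\#P)$ for some 2-knot $P$.

For example, a smooth slice disc for a knot $K_1$ gives a concordance from $L$ to $L\#K_1$. It is reversible: take $C'$ to be its reflection, so that $P$ is the double of the disc.

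**Lemma 2.2.** *Let $C$ be a reversible concordance from $L$ to $K$, and let $D,D'$ be slice discs for $L$. Then $s(D\cup C)=s(D)$. If $D\cup C$ and $D'\cup C$ are equivalent rel. boundary, then so are $D$ and $D'$.*

*Proof.* Attaching a smooth concordance preserves smoothability, so it cannot increase $s$. With (2.1) this gives
$$s(D)\ge s(D\cup C)\ge s(D\cup C\cup C')=s(D\#P)\ge s(D).$$
For the second claim, extend an equivalence by the identity over $(S^3\times I,C')$. ∎

## 3. The companion knots

We first record a standard fact.

**Lemma 3.1.** *Let $p$ be prime. A $p$-fold cyclic cover $X$ of a compact simply connected 4-manifold, branched along a connected surface, has $H_1(X;\mathbb F_p)=0$. In particular $b_1(X)=0$.*

*Proof.* Let $\Gamma$ be the group of the surface complement modulo the $p$-th power of a meridian. Then $N=\pi_1(X)$ is a normal subgroup of index $p$ in $\Gamma$. The finite $p$-group $\Gamma/[N,N]N^p$ is normally generated by the meridian, which has order $p$. A finite $p$-group normally generated by one element is generated by that element. So this group has order $p$, and $N=[N,N]N^p$. ∎

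**Proposition 3.2.** *There is a knot $J$ with Alexander polynomial one such that, for every $k\geq1$, the knot $J_k=\#^kJ$ has the following property. The homology sphere $\Sigma_3(J_k)$ bounds a compact connected smooth spin 4-manifold $Z_k$ with*
$$b_1(Z_k)=b_3(Z_k)=0,\qquad b_2(Z_k)=38k,\qquad |\sigma(Z_k)|=32k.$$
*Away from the branch knot, the spin structure on $\partial Z_k$ is pulled back from $S^3$.*

*Proof.* The algebraic genus of a knot [FL] is the minimum of $g(F)-g(F')$, where $F$ is a Seifert surface and $F'\subset F$ is a subsurface bounded by a knot with Alexander polynomial one. A null-homologous twist changes the algebraic genus by at most one [Mc, Theorem 1]. The torus knot $T(3,11)$ can be unknotted by eight null-homologous twists [BBL, Lemma 5(2)]. Hence there is a smooth connected oriented cobordism of genus at most $8$ from $T(3,11)$ to a knot $J$ with Alexander polynomial one. Adding trivial handles if necessary, take its genus to be $8$.

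Now regard the unknot as the closed 3-braid $T(3,-1)$, bounding its standard disc in $D^4$. Attach a 2-handle along the braid axis with framing $0$, and another along a small meridian of the axis with framing $4$. The resulting manifold $U$ is simply connected, with intersection matrix
$$\Lambda=\begin{pmatrix}0&1\\1&4\end{pmatrix}.$$
So $U$ is spin, $\sigma(U)=0$ and $\chi(U)=3$.

A slam dunk identifies $\partial U$ with $-1/4$ surgery on the axis. Thus $\partial U=S^3$, and the boundary of the disc acquires four positive full twists and becomes $T(3,11)$. The disc has intersection numbers $(3,0)$ with the basis of $H_2(U)$ given by the handles. Its class in $H_2(U,\partial U)\cong H_2(U)$ is therefore divisible by $3$, and has square
$$(3,0)\,\Lambda^{-1}(3,0)^T=-36.$$
Appending the cobordism gives a smooth genus $8$ surface $H\subset U$ in this class, with $\partial H=J$.

Let $Z_1$ be the triple cyclic cover of $U$ branched along $H$. Lemma 3.1 gives $b_1(Z_1)=0$. Since the boundary is connected, duality gives $b_3(Z_1)=0$. Also
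$$\chi(Z_1)=3\chi(U)-2\chi(H)=9+30=39,$$
so $b_2(Z_1)=38$.

To find the signature, cap off $(U,H)$ with $D^4$ and a pushed-in Seifert surface for $J$. By the signature formula for branched covers [Hi], the triple cover of the closed pair has signature
$$3\cdot0-\tfrac89(-36)=32.$$
Up to sign, the cover of the cap contributes the sum of the Levine–Tristram signatures of $J$ at the two primitive cube roots of unity [Vi]. These vanish because $J$ has Alexander polynomial one. Hence $|\sigma(Z_1)|=32$.

Pull back the spin structure of $U$ to the complement of the branch surface in $Z_1$. An odd-degree cover of a circle with its bounding spin structure again has the bounding spin structure. So the pulled-back structure extends across the branch surface.

Finally, apply the same construction to the boundary connected sum of $k$ copies of $(U,H)$. This gives $Z_k=\natural^kZ_1$. ∎

We fix these knots $J_k$ for the rest of the paper.

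## 4. Satellite discs with large defect

Let $R$ be a knot and let $\eta$ be an unknot disjoint from it. Identify $D^4$ with $D^2\times D^2$ so that $\eta=0\times S^1$ and $R$ lies in the interior of the solid torus $V=S^1\times D^2$.

By Freedman's theorem [FQ, Theorem 11.7B], $J_k$ bounds a slice disc whose exterior $X_k$ is homotopy equivalent to a circle. Fix an orientation-preserving parametrisation
$$\iota\colon D^2\times D^2\to D^4$$
of a closed tubular neighbourhood of this disc. We choose it so that $\iota|_V$ is a smooth tubular neighbourhood of $J_k$, necessarily with the zero framing. Put $R(\eta,J_k)=\iota(R)$. This is the usual untwisted satellite knot. If $\Delta$ is a slice disc for $R$, then
$$\Delta(\eta,J_k)=\iota(\Delta)$$
is a slice disc for $R(\eta,J_k)$.

The inclusion $\iota(D^2\times S^1)\subset X_k$ is a homotopy equivalence, so $X_k$ deformation retracts onto this solid torus. Extending by the identity on the image of $\iota$, we obtain a homotopy equivalence
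$$D^4\smallsetminus\Delta(\eta,J_k)\ \simeq\ D^4\smallsetminus\Delta.\tag{4.1}$$
It preserves meridians of the discs, and it sends a meridian of $J_k$ on $\partial\iota(V)$ to $\eta^{\pm1}$. On the boundary it induces a homomorphism
$$r\colon\pi(R(\eta,J_k))\to\pi(R)$$
that is independent of $\Delta$. This map is onto because $\pi_1(V\smallsetminus R)\to\pi(R)$ is onto. It satisfies
$$\ker\big(\pi(R(\eta,J_k))\to\pi(\Delta(\eta,J_k))\big)=r^{-1}\ker\big(\pi(R)\to\pi(\Delta)\big).\tag{4.2}$$

Let $\beta(X)$ be the total dimension of $H_*(X;\mathbb Q)$. The Mayer–Vietoris sequence gives $\beta(A\cup A')\le\beta(A)+\beta(A')+\beta(A\cap A')$.

**Theorem 4.1.** *Fix $R$, $\eta$, a finite group $G$, and integers $b,n\ge0$. There is an integer $k_0$ with the following property. Let $\Delta$ be a slice disc for $R$ with an epimorphism $\varphi\colon\pi(\Delta)\to G$ such that*

- *the image of a meridian has order $2$;*
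- *$\varphi(\eta)$ has order $3$;*
- *the associated regular cover of $D^4\smallsetminus\Delta$ has $\beta\le b$.*

*Then $s(\Delta(\eta,J_k))>n$ for all $k\ge k_0$.*

*Proof.* Put $K=R(\eta,J_k)$, $D=\Delta(\eta,J_k)$ and $d=|G|$. Call a quantity *bounded* if it has a bound depending only on $R,\eta,G,b,n$. Assuming $s(D)\le n$, we show that $k$ is bounded.

By assumption, there is a smoothing of a pair
$$(W,F)=\big(D^4\#j(S^2\times S^2),\,D\#S\big),\qquad j+\ell\le n,\quad \ell=b_1(S;\mathbb F_2),$$
that is standard on the boundary. The smooth manifold $W$ is spin, since it is simply connected with even intersection form. Let $E$ be the exterior of a thin smooth tubular neighbourhood of $F$.

**Step 1: a cover of $E$ with bounded homology.** Use (4.1) to regard $\varphi$ as a homomorphism on $\pi(D)$. Topologically, $W\smallsetminus F=A\cup A'$, where
$$A\simeq D^4\smallsetminus D,\qquad A'\simeq\big(S^4\#j(S^2\times S^2)\big)\smallsetminus S,$$
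and $A\cap A'$ is homotopy equivalent to a meridian circle $\mu$.

By Alexander duality, $H_1(A';\mathbb F_2)\cong\mathbb F_2$ is generated by $\mu$, and $H_*(A';\mathbb F_2)$ has total dimension $2+\ell+2j$. Since $\varphi(\mu)$ has order two, van Kampen's theorem extends $\varphi$ to $\pi_1(W\smallsetminus F)$, using
$$\pi_1(A')\to H_1(A';\mathbb F_2)\cong\langle\varphi(\mu)\rangle.$$
Let $\widetilde E\to E$ be the associated connected cover of degree $d$. Give it the smooth structure and the spin structure pulled back from $W$.

The cover of $A$ has $\beta\le b$. The cover of $A'$ consists of $d/2$ double covers. By the Gysin sequence, passing to a double cover at most doubles the total $\mathbb F_2$-Betti number, and that number bounds $\beta$. The cover of $A\cap A'$ has $\beta=d$. Hence
$$\beta(\widetilde E)\le b+d(2+\ell+2j)+d\le b+d(2n+3).\tag{4.3}$$

**Step 2: the normal Euler number is bounded.** Let $e$ be the Euler number of the smooth normal bundle of $F$, relative to the Seifert framing of $K$. We argue as in Massey's proof of Whitney's conjecture [Ma].

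Cap off $(W,F)$ with $D^4$ and a pushed-in Seifert surface $F_0$ for $K$. The resulting closed 4-manifold has signature zero. By the $G$-signature theorem, its double cover branched along $F\cup F_0$ has signature $\pm e/2$. This cover is homeomorphic to
$$\big(\Sigma_2(D)\cup-\Sigma_2(F_0)\big)\ \#\ \Sigma_2(S)\ \#\ 2j(S^2\times S^2).$$
Lemma 3.1, duality and Euler characteristics give $b_2(\Sigma_2(D))=0$ and $b_2(\Sigma_2(S))=\ell$. Moreover $\sigma(\Sigma_2(F_0))=\sigma(K)=0$, since $K$ is topologically slice. Thus $|e|\le2\ell\le2n$.

**Step 3: attaching copies of $Z_k$.** Let $E(J_k)=S^3\smallsetminus\operatorname{int}\iota(V)$ be the exterior of the companion. Then
$$\partial E=E(J_k)\cup_{\partial V}M,$$
where $M$ is the union of the exterior of $R$ in $V$ and the normal circle bundle of $F$.

The restriction of $\varphi$ to $\pi_1(E(J_k))$ factors through $\pi_1(X_k)\cong\mathbb Z$. It sends the meridian of $J_k$ to a conjugate of $\varphi(\eta)^{\pm1}$, which has order three. So the preimage of $E(J_k)$ in $\partial\widetilde E$ consists of $c=d/3$ copies of its connected triple cyclic cover $\widetilde E(J_k)$.

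The branched cover $\Sigma_3(J_k)$ is the union of $\widetilde E(J_k)$ and a solid torus. Orient $Z_k$ so that $\partial Z_k=-\Sigma_3(J_k)$. Attach one copy of $Z_k$ to $\widetilde E$ along each copy of $\widetilde E(J_k)$, smooth the corners, and call the result $X'$.

Every copy of $\widetilde E(J_k)$ in $\partial\widetilde E$ has the orientation pulled back from $S^3$. Therefore all $c$ copies of $Z_k$ are attached with the same orientation, and they have the same signature. The spin structures on the two sides of each gluing agree, because both are pulled back from the unique spin structure of $S^3$. Thus $X'$ is smooth and spin.

Since $\Sigma_3(J_k)$ is a homology sphere, $\beta(\widetilde E(J_k))=2$. Also $\beta(Z_k)=38k+1$. Hence
$$\beta(X')\le38kc+3c+\beta(\widetilde E).\tag{4.4}$$

**Step 4: closing up at bounded cost.** The manifold $\partial X'$ is obtained from a $d$-fold cover of $M$ by Dehn filling its $c$ boundary tori. The filling slopes are the lifts of three times the meridian of $V$. The knot $J_k$ does not occur in this description.

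The Seifert framing of $K$ corresponds under $\iota$ to that of $R$. The normal circle bundle of $F$ has orientable total space. So it is determined, relative to this boundary framing, by the surface $F$ and the integer $e$. Since $b_1(F)\le n$ and $|e|\le2n$, there are finitely many possibilities for $M$ rel. $\partial V$.

Each of these has finitely many $d$-fold covers. Each resulting closed 3-manifold has finitely many orientations and spin structures. Hence the spin manifold $\partial X'$ belongs to a finite list depending only on $R,\eta,d,n$.

Every closed spin 3-manifold bounds a compact smooth spin 4-manifold. Choose one filling, without closed components, for each member of the list. Attach the appropriate filling to $X'$ with its orientation reversed. We obtain a closed connected smooth spin manifold $X$. By (4.3) and (4.4), there is a bounded $\kappa$ with
$$b_2(X)\le38kc+\kappa.$$

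**Step 5: the 10/8 inequality.** The intersection form of $Z_k$ is nondegenerate because its boundary is a homology sphere. So the $c$ disjoint copies of $Z_k$ give an orthogonal summand of $H_2(X;\mathbb Q)$ of rank $38kc$ and signature $\pm32kc$. Its orthogonal complement has rank at most $\kappa$. Therefore
$$|\sigma(X)|\ge32kc-\kappa.$$
Every closed smooth spin 4-manifold satisfies $b_2\ge\frac54|\sigma|$, by Furuta [Fu] in the indefinite case and Donaldson [Do] in the definite case. Thus
$$38kc+\kappa\ge40kc-\tfrac54\kappa.$$
It follows that $k\le9\kappa/(8c)$, which is bounded. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem B

Let $R$ be the knot $9_{46}$, which is $R_1$ in [KP]. It has a genus one Seifert surface with two untwisted, unknotted bands and Seifert matrix $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$. Let $\alpha_1,\alpha_2$ be meridians of the bands. Cutting either band gives a two-component unlink, and hence a ribbon disc. Let $\Delta$ be the disc obtained by cutting the first band, so that $\alpha_1$ is trivial in $\pi(\Delta)$. Put $\eta=\alpha_2$.

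The knot $K_k=R(\eta,J_k)$ is obtained by tying $J_k$ into the second band. It has genus one, and cutting the second band shows that it is ribbon.

The group $H_1(\Sigma_2(R))\cong(\mathbb Z/3)^2$ is generated by lifts of $\alpha_1$ and $\alpha_2$. It surjects onto $H_1(\Sigma_2(\Delta))$ because $\Delta$ is ribbon. Its image has order three because $\Sigma_2(\Delta)$ is a rational homology ball. The lift of $\alpha_1$ maps to zero, so the lift of $\eta$ generates $H_1(\Sigma_2(\Delta))\cong\mathbb Z/3$. Hence the epimorphism
$$\pi(\Delta)\to\pi(\Delta)/\langle\!\langle\mu^2\rangle\!\rangle\cong\pi_1(\Sigma_2(\Delta))\rtimes\mathbb Z/2\to\mathbb Z/3\rtimes\mathbb Z/2$$
sends a meridian $\mu$ to an element of order two and $\eta$ to an element of order three. Theorem 4.1 shows that the discs $D_k=\Delta(\eta,J_k)$ satisfy $s(D_k)\to\infty$. ∎

### Infinitely many discs for one knot

**Proposition 5.1.** *For every $n$ there is a smoothly slice knot $L$ with Alexander polynomial one that bounds infinitely many slice discs with $s>n$, pairwise inequivalent rel. boundary.*

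*Proof.* **The group.** Let $Q$ be the $(-3,5,7)$ pretzel knot, which has Alexander polynomial one. Its group $\pi$ surjects onto the Coxeter group
$$\langle x,y,z\mid x^2,\ y^2,\ z^2,\ (xy)^3,\ (yz)^5,\ (zx)^7\rangle.$$
To see this, label the three top arcs of the pretzel diagram by $x,y,z$. If two involutions have a product of order $p$, then a region with $\pm p$ half twists returns the same ordered pair of labels. So the labels extend over the diagram.

The Coxeter group is finitely generated and linear, hence residually finite. Choose a finite quotient $G$ in which $x$ and $xy$ are nontrivial, and let $\varphi\colon\pi\to G$ be the resulting epimorphism. In $G$, the element $x$ has order two and $yx$ has order three.

Write $\pi=\pi_1(B^3\smallsetminus a,*)$, where $a$ is a knotted arc of type $Q$ joining the poles of $B^3$ and $*$ lies on the equator. The equator is a meridian $\mu$. After conjugating $\varphi$, we may assume $\varphi(\mu)=x$. Since $y$ is also the image of a meridian, there is $w\in\pi$ with $\varphi(w)x\varphi(w)^{-1}=y$.

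**The knot.** Choose a proper arc $\gamma\subset B^3\smallsetminus a$ with endpoints near $*$ that represents $w$ when closed up near $*$. By changing crossings of $\gamma$ with itself, arrange that $\gamma$ is unknotted in $B^3$. In $D^4=B^3\times[0,1]$, set
$$\Delta_0=a\times[0,1],\qquad R=\partial\Delta_0=Q\#-Q,\qquad \eta=\partial(\gamma\times[0,1]).$$
The disc $\gamma\times[0,1]$ is standard, so $\eta$ is unknotted.

The exterior of this standard disc is diffeomorphic to $V\times[0,1]$, where $V=V\times0$ is the exterior of $\eta$. It contains $\Delta_0$, so $R$ bounds a smooth disc in $V\times[0,1]$. Embedding $V\times[0,1]$ as a collar of $\iota(V)$ shows that $L=R(\eta,J_k)$ is smoothly slice for every $k$. The satellite formula shows that $L$ has Alexander polynomial one.

**The discs.** Let $\tau$ be the homeomorphism of $\partial(B^3\times[0,1])$ that fixes $B^3\times\{0,1\}$ and rotates $\partial B^3\times\{t\}$ through the angle $2\pi t$ about the polar axis. It fixes $R$. Extend it by coning to a homeomorphism $T$ of $D^4$. For $m\in\mathbb Z$, put $\Delta_m=T^{-m}(\Delta_0)$. This is a slice disc for $R$, and $T^m$ identifies $\pi(\Delta_m)$ with $\pi(\Delta_0)=\pi$.

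The group $\pi(R)$ is the amalgam of two copies of $\pi$ over $\langle\mu\rangle$. For $u\in\pi$, let $u_0$ and $u_1$ denote its two copies. With a suitable orientation of $\mu$, the inclusion-induced map $\psi_m\colon\pi(R)\to\pi(\Delta_m)=\pi$ is
$$\psi_m(u_0)=u,\qquad \psi_m(u_1)=\mu^mu\mu^{-m}.$$
The curve $\eta$ represents $w_0w_1^{-1}$. So for odd $m$,
$$\varphi(\psi_m(\eta))=\varphi(w\mu^mw^{-1}\mu^{-m})=yx,$$
which has order three.

The associated covers of the spaces $D^4\smallsetminus\Delta_m$ are all homeomorphic, so they have the same $\beta$. Theorem 4.1 therefore gives a single $k$ such that the discs $D_m=\Delta_m(\eta,J_k)$ for $L$ satisfy $s(D_m)>n$ for every odd $m$.

**The discs are distinct.** The kernel of $\pi(L)\to\pi(D)$ is an invariant of equivalence rel. boundary. Indeed, $\pi(D)$ injects into $\pi(D\#P)=\pi(D)*_{\mathbb Z}\pi_1(S^4\smallsetminus P)$. By (4.2) and the surjectivity of $r$, it suffices to show that the subgroups $\ker\psi_m$ are distinct.

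For every $u\in\pi$, the element $(\mu^mu\mu^{-m})_0\,u_1^{-1}$ lies in $\ker\psi_m$. If all these elements lie in $\ker\psi_{m'}$, then $\mu^{m-m'}$ is central in $\pi$. The knot $Q$ is nontrivial and has Alexander polynomial one, so it is not a torus knot. Its group therefore has trivial centre [BZ]. Since $\mu$ has infinite order, $m=m'$. ∎

### Proof of Theorem A

We use Kawauchi's theorem on almost identical imitations [Ka2, Theorem 1.1] in the following form.

> For every knot $K'$ there are hyperbolic knots $K$ of arbitrarily large volume, S-equivalent to $K'$, with smooth concordances $C$ from $K'$ to $K$ and $C'$ from $K$ to $K'$, such that $(S^3\times I,C\cup C')$ is diffeomorphic rel. boundary to $(S^3,K')\times I$.

The concordances come from the definition of an imitation [Ka1, Ka2]. The pair $(S^3,K)$ is the fixed set of a smooth involution of $(S^3,K')\times I$ that exchanges the ends. For an almost identical imitation, this involution is isotopically standard once the knot is forgotten. So its fixed set cuts $S^3\times I$ into two products, and cuts $K'\times I$ into $C$ and $C'$. The S-equivalence of these imitations is proved in [Fr, §2].

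Take $L$ and its discs from Proposition 5.1, and put
$$K'=L\#-L\#K_0.$$
This knot is smoothly slice. It has the same Blanchfield pairing as $K_0$, so it is S-equivalent to $K_0$. Since $L\#-L$ is smoothly doubly slice [Su], the knot $K'$ is smoothly doubly slice whenever $K_0$ is.

Let $K$ be any of the infinitely many hyperbolic knots supplied by Kawauchi's theorem. It is smoothly slice and S-equivalent to $K_0$. If $K'$ is a cross-section of a smoothly unknotted sphere, then so is $K$: insert $C\cup C'$ at that cross-section. This proves the first assertion of Theorem A.

Since $-L\#K_0$ is smoothly slice, there is a reversible concordance from $L$ to $K'$. The concordance $C$ is also reversible. Applying Lemma 2.2 twice, we obtain infinitely many slice discs for $K$ with $s>n$, pairwise inequivalent rel. boundary.

It remains to drop the condition on the boundary. Since $K$ is hyperbolic, the group of isotopy classes of homeomorphisms of $(S^3,K)$ is finite. Suppose that infinitely many of our discs were equivalent to one fixed disc. Then two of the equivalences would have isotopic restrictions to $(S^3,K)$. After adding further local knots, we can compose one with the inverse of the other. This gives an equivalence between two different discs in our family whose restriction to $(S^3,K)$ is isotopic to the identity. Adjusting it in a collar gives an equivalence rel. boundary, a contradiction.

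So each equivalence class contains only finitely many of our discs, and infinitely many classes occur. ∎

## 6. Proof of Theorem C

Let $h$ denote Frøyshov's instanton invariant, which changes sign under orientation reversal. We use two results.

**(a)** If $Q$ is quasipositive and not smoothly slice, then $h(S^3_1(Q))\neq0$ [DISST, Corollary 1.2 and Theorem 1.5].

**(b)** Let $Y$ be a homology sphere with $h(Y)\ne0$. Let $W$ be a smooth cobordism from $Y$ to itself with $b_1(W)=0$ and definite intersection form, possibly of rank zero. Then both ends induce nontrivial homomorphisms $\pi_1(Y)\to\pi_1(W)$.

Statement (b) follows from [Da, Theorems 3 and 4]. Orient $W$ to be negative definite and $Y$ so that $h(Y)>0$. After possibly exchanging the ends, $W$ is still a cobordism from $Y$ to $Y$. Theorem 4 there says that Daemi's invariant $\Gamma_Y(1)$ is finite. Theorem 3 then gives $\Gamma_Y(1)<\Gamma_Y(1)$, unless some $SU(2)$-representation of $\pi_1(W)$ is nontrivial on both ends.

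Now suppose that a tubular neighbourhood of $D$ contains a smooth generically immersed disc bounded by $K$, with $\delta\ge0$ double points, all of the same sign. Choose a closed tubular neighbourhood of $D$ whose exterior $X_D$ misses this disc.

Blow up each double point inside the neighbourhood. Choose the orientation of $\mathbb{CP}^2$ so that the two sheets meet the exceptional sphere with opposite signs. This orientation is the same at every double point. We obtain a smooth null-homologous disc $F$ for $K$ in $D^4\#\delta(\pm\mathbb{CP}^2)$, disjoint from $X_D$. The homomorphism from $\pi(K)$ to the group of the complement of $F$ factors through $\pi_1(X_D)\cong\mathbb Z$. So it has cyclic image.

Attach a 3-handle, containing a standard band, along the sphere that decomposes $K$ as $Q\#-Q$. This turns $F$ into a smooth annulus from $Q$ to $Q$ in $(S^3\times I)\#\delta(\pm\mathbb{CP}^2)$. The annulus has zero intersection number with every closed surface, and the Seifert framings at its ends extend over it. The knot group at either end is identified with a subgroup of $\pi(K)$, so it has cyclic image in the group of the complement of the annulus.

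Perform $+1$ surgery along the annulus: replace its tubular neighbourhood by $(S^1\times D^2)\times I$ with slope $+1$. The result is a smooth cobordism $W$ from $Y=S^3_1(Q)$ to itself, with $H_1(W)=0$ and $b_2(W)=\delta$. The exceptional spheres can be tubed off the annulus without changing their intersection numbers, so $W$ is definite.

Since $\pi(Q)$ surjects onto $\pi_1(Y)$, the image of $\pi_1(Y)$ in $\pi_1(W)$ is cyclic. But $\pi_1(Y)$ is perfect, so this image is trivial. This contradicts (a) and (b).

Every disc isotopic to $D$ also has complement with fundamental group $\mathbb Z$, so the argument applies to it as well. Taking $\delta=0$ shows that $D$ is smoothly non-approximable. ∎
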